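# Stability of the logarithmic Hardy–Littlewood–Sobolev inequality from a tetrahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Carlen's stability theorem for the logarithmic Hardy–Littlewood–Sobolev (log-HLS) inequality, with his constant 1/8. A Möbius map gives equal mass to the four faces of a spherical tetrahedron, and we apply the classical isoperimetric inequality on each face. No form of the log-HLS, Onofri or Moser–Trudinger inequality is assumed. With a cube in place of the tetrahedron, the method gives the constant 1/4 and a short proof of the Gui–Moradifam inequality, on which Carlen's proof rests.

## 1. Introduction

Let $\rho$ be a probability density on $\mathbb R^2$ with $\int\rho(\xi)\log(e+|\xi|^2)\,d\xi<\infty$. Put
$$
\mathcal H(\rho)=\int\rho\log\rho\,d\xi+2\iint\rho(\xi)\log|\xi-\eta|\,\rho(\eta)\,d\xi\,d\eta+1+\log\pi ,
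$$
with the convention that $\mathcal H(\rho)=+\infty$ if $\int\rho\log\rho=+\infty$. Let
$$
h(\xi)=\frac1{\pi(1+|\xi|^2)^2},\qquad \mathcal M=\{s^{-2}h(\cdot/s-\xi_0): s>0,\ \xi_0\in\mathbb R^2\}.
$$

**Theorem 1** (Carlen [C]). *For every such $\rho$,*
$$
\mathcal H(\rho)\ge\frac18\inf_{g\in\mathcal M}\|\rho-g\|_1^2 .
$$

### Previous results

The inequality $\mathcal H\ge0$ is due to Carlen and Loss [CL] and to Beckner [B]. Carlen and Figalli [CF] proved stability with a non-optimal exponent under extra hypotheses. Carlen [C] deduced Theorem 1 by duality from the constrained Onofri inequality conjectured by Chang and Yang [CY]. That inequality was proved by Gui and Moradifam [GM], using their sphere covering inequality.

The strongest known result is the sharp log-HLS inequality for centred densities, Theorem 2(b) below. It is due to Andreasson, Berman and Svensson [ABS] and, independently, to Ghosh, Karmakar, Sinha and Verma [GKSV]. It gives Theorem 1 with the constant 1/4. Both proofs use the Kazdan–Warner identity and the uniqueness theorem of [GM].

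Weaker constrained inequalities [GL, CG] can also serve as the input for Theorem 1, but they too rest on the analysis of a nonlinear Euler–Lagrange equation. On $S^N$ with $N\ge3$, Gui, Li, Wei and Ye [GLWY] replace the uniqueness theorem by a second variation argument. They still need an Aubin-type inequality and the existence and regularity of a constrained minimizer.

### What is new

The contribution is the proof. It uses no minimizers, no nonlinear PDE and no convex duality, and it does not assume $\mathcal H\ge0$. The new idea is to replace the centre-of-mass normalization by an *equipartition of mass*, after which the problem splits over the cells of the partition.

Besides standard real analysis, including Sard's theorem and the coarea formula, the proof of Theorem 1 uses three classical facts.

- **The isoperimetric inequality on the unit sphere.** If $A\subset S^2$ has piecewise smooth boundary, then $\ell(\partial A)^2\ge|A|\,|S^2\setminus A|$. Here $\ell$ is length and $|\cdot|$ is area.
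- **Brouwer's theorem.** A continuous vector field on a closed ball that points outward on the boundary has a zero.
- **Pinsker's inequality.** A probability density $f$ on a probability space satisfies $\int f\log f\ge\frac12\|f-1\|_1^2$.

Section 2 is the complete proof of Theorem 1. Section 3 is not needed for it, and shows that the method also gives the sharp inequalities of [GM, ABS, GKSV].

Several ingredients have classical origins. Lemma 1 adapts Hersch's centring argument [H]. Cutting a domain into pieces on which a function has mean zero is the idea of Payne and Weinberger [PW]. The use of level sets follows Talenti [T]. The isoperimetric inequality for lunes is known (see [ABL]), and Lemma 3 is the axially symmetric case of log-HLS. We prove both.

## 2. Proof of Theorem 1

### 2.1. The standard transfer to the sphere

Let $\sigma$ be the uniform probability measure on $S^2$, and let
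$$
G(x,y)=-1-\log\frac{|x-y|^2}{4}\ \ge-1
$$
be the Green function. For a probability density $f$ with respect to $\sigma$, put
$$
\operatorname{Ent}(f)=\int f\log f\,d\sigma,\qquad E(f)=\iint G(x,y)f(x)f(y)\,d\sigma\,d\sigma,\qquad H(f)=\operatorname{Ent}(f)-E(f).
$$
If $f$ is smooth, its potential $u=\int G(\cdot,y)f(y)\,d\sigma(y)$ is smooth, has mean zero, and solves $-\Delta u=f-1$. Hence
$$
E(f)=\int u\,(f-1)\,d\sigma=\int|\nabla u|^2\,d\sigma. \tag{1}
$$
If $\operatorname{Ent}(f)$ is finite, then so is $E(f)$: use $\alpha\beta\le\alpha\log\alpha+e^\beta$ with $\alpha=f(x)f(y)$ and $\beta=G/2$. In that case
$$
H(f)=1+\iint\log\Big(\tfrac14\sqrt{f(x)f(y)}\,|x-y|^2\Big)f(x)f(y)\,d\sigma\,d\sigma. \tag{2}
$$

The inverse stereographic projection $S(\xi)=(2\xi,1-|\xi|^2)/(1+|\xi|^2)$ carries $h\,d\xi$ to $\sigma$ and satisfies
$$
\tfrac14|S\xi-S\eta|^2=\pi\sqrt{h(\xi)h(\eta)}\,|\xi-\eta|^2.
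$$
We may assume $\int\rho\log\rho<\infty$. Define $f$ by $\rho=(f\circ S)h$. The moment hypothesis gives $\rho\log h\in L^1$, so $\operatorname{Ent}(f)<\infty$. Then (2) gives $H(f)=\mathcal H(\rho)$.

For $a\in\mathbb R^3$ with $|a|<1$, consider the following Möbius map of $S^2$ and its Jacobian:
$$
\tau_a(x)=a+(1-|a|^2)\frac{x+a}{|x+a|^2},\qquad J_a(x)=\Big(\frac{1-|a|^2}{|x+a|^2}\Big)^2 .
$$
They satisfy $|\tau_ax-\tau_ay|^2=\sqrt{J_a(x)J_a(y)}\,|x-y|^2$. Let $f_a$ be the density of the image of $f\sigma$ under $\tau_a$, so that $f=(f_a\circ\tau_a)J_a$. By (2) and a change of variables,
$$
H(f_a)=H(f),\qquad \|f_a-1\|_1=\|f-J_a\|_1=\|\rho-(J_a\circ S)h\|_1. \tag{3}
$$
The function $(1+|\xi|^2)|S\xi+a|^2$ is a positive polynomial of the form $\alpha(s^2+|\xi-\xi_0|^2)$ with $\alpha,s>0$. So the probability density $(J_a\circ S)h$ belongs to $\mathcal M$. It therefore suffices to prove
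$$
E(f)+\frac18\inf_{|a|<1}\|f-J_a\|_1^2\le\operatorname{Ent}(f). \tag{4}
$$

**We may assume that $f$ is smooth and positive.** Indeed, the densities $e^{\varepsilon\Delta}f$ are smooth and positive, and their entropy is at most $\operatorname{Ent}(f)$ by Jensen's inequality. Along a sequence $\varepsilon\to0$ they converge to $f$ in $L^1$ and almost everywhere. Since $G\ge-1$, Fatou's lemma carries (4) to the limit.

### 2.2. Balancing the mass

Let $n_1,\dots,n_4\in S^2$ be the vertices of a regular tetrahedron, and let
$$
T_i=\{x\in S^2: x\cdot n_i=\max_j x\cdot n_j\}.
$$
These four congruent equilateral triangles tile the sphere, three meeting at each corner. So each has area $\pi$ and angles $2\pi/3$.

**Lemma 1.** *There is an $a$ such that $\int_{T_i}f_a\,d\sigma=\frac14$ for all $i$.*

*Proof.* Let $N(x)=n_i$ in the interior of $T_i$. Then $N(x)\cdot x\ge\delta$, where $\delta=\min_{x\in S^2}\max_jx\cdot n_j>0$. The vector field
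$$
F(a)=\int N(\tau_ax)f(x)\,d\sigma(x)=\sum_i n_i\int_{T_i}f_a\,d\sigma
$$
is continuous by dominated convergence. We have $|\tau_ax-a|=(1-|a|^2)/|x+a|$, and $\int|x+a|^{-1}d\sigma=1$ by Newton's theorem. Hence
$$
a\cdot F(a)\ge\delta-\int|\tau_ax-a|\,f\,d\sigma\ge\delta-(1-|a|^2)\max f. \tag{5}
$$
This is positive on a sphere $|a|=r$ with $r$ close to $1$, so $F$ has a zero. Up to a factor, the only linear relation among the $n_i$ is $\sum n_i=0$. At a zero of $F$ the four masses are therefore equal. ∎

### 2.3. The isoperimetric inequality on a face

Let $P$ be a convex spherical polygon or a lune. A *cut* of $P$ is either

- a smooth simple closed curve in the interior of $P$, or
- a smooth simple arc in $P$ that meets $\partial P$ exactly at its two endpoints, transversally and away from the corners.

A cut $\gamma$ divides $P$ into two parts $D$ and $D'$. We say that $P$ *satisfies $I(c)$* if
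$$
\ell(\gamma)^2\ge c\,|D|\,|D'|\qquad\text{for every cut }\gamma .
$$

**Lemma 2.** *A lune of angle $\theta\le\pi$ satisfies $I(1)$. Each $T_i$ satisfies $I(4/3)$.*

*Proof.* Take the corners of the lune as poles, and multiply longitudes by $k=\pi/\theta\ge1$. This maps the lune onto a hemisphere. It multiplies areas by $k$ and lengths by at most $k$.

Now add the mirror image in the boundary circle. The parts $D,D'$ become complementary regions of $S^2$ with areas $2k|D|$ and $2k|D'|$, and their common boundary has length at most $2k\ell(\gamma)$. The isoperimetric inequality gives $I(1)$.

A cut $\gamma$ of $T=T_i$ has at most two endpoints, so it misses one of the three edges. Name the parts so that this edge lies in $D'$. The other two edges extend to a lune $L\supset T$ of angle $2\pi/3$ and area $4\pi/3$. The region $L\setminus T$ has area $\pi/3$ and is attached along the missed edge. So $\gamma$ is a cut of $L$, with parts $D$ and $D'\cup(L\setminus T)$. Since $|D'|\le\pi$,
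$$
\ell(\gamma)^2\ge|D|\Big(|D'|+\frac\pi3\Big)\ge\frac43|D|\,|D'| .\qquad∎
$$

### 2.4. From isoperimetry to entropy

**Lemma 3.** *Let $M$ be an increasing bi-Lipschitz bijection of $[0,1]$. Then*
$$
\int_0^1\frac{(M(s)-s)^2}{s(1-s)}\,ds\le\int_0^1M'\log M'\,ds .
$$

*Proof.* Put $p=M/s$ and $q=(1-M)/(1-s)$. Both lie between positive constants. The function $M\log p$ vanishes at both endpoints and has derivative $M'\log p+M'-p$. Thus $\int M'\log p=\int(p-1)$. By symmetry, $\int M'\log q=\int(q-1)$.

Apply $\alpha\log\alpha\ge\alpha\log\beta+\alpha-\beta$ with $\alpha=M'$ and $\beta=pq$, and integrate:
$$
\int M'\log M'\ge\int(p+q-1-pq)=\int(p-1)(1-q)=\int\frac{(M-s)^2}{s(1-s)}.\qquad∎
$$

**Lemma 4.** *Let $P$ satisfy $I(c)$. Let $f>0$ and $u$ be smooth on $S^2$, with $\int_P(f-1)\,d\sigma=0$. Then*
$$
\sqrt c\int_Pu\,(f-1)\,d\sigma\le\Big(\int_Pf\log f\,d\sigma\Big)^{1/2}\Big(\int_P|\nabla u|^2\,d\sigma\Big)^{1/2}.
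$$

*Proof.* By homogeneity we may replace $\sigma$ by the uniform probability measure $\mu$ on $P$. By $C^1$ approximation we may assume that $u$ is a polynomial that is not constant on $S^2$. Its level sets then have area zero.

*Distribution functions.* The function $v(t)=\mu\{u<t\}$ is an increasing homeomorphism of the interval $u(P)$ onto $[0,1]$, and $v(u)$ is uniformly distributed under $\mu$. Define $M$ and $w$ by
$$
M(v(t))=\int_{\{u<t\}}f\,d\mu,\qquad w(s)=\frac{|M(s)-s|}{\sqrt{s(1-s)}} .
$$
The difference quotients of $M$ are averages of $f$ over sets $\{t\le u<t'\}$. So $M$ is a bi-Lipschitz bijection of $[0,1]$, and $M'(v(u))$ is the conditional expectation of $f$ given $u$. Lemma 3 and Jensen's inequality give
$$
\int w(v(u))^2\,d\mu=\int_0^1w^2\,ds\le\int_0^1M'\log M'\,ds\le\int f\log f\,d\mu. \tag{6}
$$

*Level curves.* Apply Sard's theorem to $u$ and to its restrictions to the edges of $P$. For almost every $t$, the set $\Gamma_t=P\cap\{u=t\}$ is a finite disjoint union of cuts $\gamma_j$, and $u-t$ changes sign across each of them. Let $D_j,D_j'$ be the parts of $\gamma_j$, and let $A=P\cap\{u<t\}$.

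The parity of $1_A+\sum_j1_{D_j}$ does not change across any $\gamma_j$, so it is constant on $P\setminus\Gamma_t$. Consequently, any two points of $P$ with $u(x)<t<u(y)$ are separated by some $\gamma_j$. Measuring the set of such pairs gives $|A|\,|P\setminus A|\le\sum_j|D_j||D_j'|$. By $I(c)$,
$$
c\,|P|^2\,v(t)(1-v(t))\le\sum_j\ell(\gamma_j)^2\le\ell(\Gamma_t)^2. \tag{7}
$$

*Integration.* Fubini's theorem, (7) and the coarea formula give
$$
\sqrt c\int u\,(f-1)\,d\mu=\sqrt c\int_{u(P)}\big(v(t)-M(v(t))\big)\,dt\le\int_{u(P)}w(v(t))\,\frac{\ell(\Gamma_t)}{|P|}\,dt=\int w(v(u))\,|\nabla u|\,d\mu .
$$
The Cauchy–Schwarz inequality and (6) finish the proof. ∎

### 2.5. Conclusion

Take $a$ from Lemma 1, and let $u$ be the potential of $f_a$. By Lemma 2, we can apply Lemma 4 to $f_a$ and $u$ on each $T_i$, with $c=4/3$. Sum over $i$ and use (1) and Cauchy–Schwarz. This gives $\sqrt c\,E(f_a)\le\operatorname{Ent}(f_a)^{1/2}E(f_a)^{1/2}$, that is,
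$$
c\,E(f_a)\le\operatorname{Ent}(f_a). \tag{8}
$$
By (3), (8) and Pinsker's inequality,
$$
H(f)=H(f_a)\ge\frac14\operatorname{Ent}(f_a)\ge\frac18\|f_a-1\|_1^2=\frac18\|f-J_a\|_1^2 .
$$
This proves (4), and hence Theorem 1. ∎

## 3. Complement: the cube

**Theorem 2.**

(a) *Theorem 1 holds with $1/4$ in place of $1/8$.*

(b) ([ABS, GKSV]) *If $f$ is a probability density on $S^2$ with $\int xf\,d\sigma=0$, then $2E(f)\le\operatorname{Ent}(f)$.*

(c) ([GM]) *If $\varphi$ is smooth and $\int xe^\varphi\,d\sigma=0$, then*
$$
\log\int e^\varphi\,d\sigma\le\int\varphi\,d\sigma+\frac18\int|\nabla\varphi|^2\,d\sigma .
$$

We need the analogues of Lemmas 1 and 2. Let $Q_j=\{x\in S^2:x_j=\max_k|x_k|\}$. The six quadrilaterals $\pm Q_1,\pm Q_2,\pm Q_3$ tile the sphere. Each has area $2\pi/3$ and angles $2\pi/3$.

**Lemma 5.** *Each $\pm Q_j$ satisfies $I(2)$.*

*Proof.* Suppose first that the cut misses two adjacent edges. These lie in the same part, say $D'$. The other two edges extend to a lune of area $4\pi/3$. As in Lemma 2,
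$$
\ell(\gamma)^2\ge|D|\Big(|D'|+\frac{2\pi}3\Big)\ge2|D||D'|.
$$

Otherwise the cut joins two opposite edges. These extend to a lune congruent to $\{x_3\ge|x_1|\}$, which has area $\pi$. This lune consists of the face and two triangles of area $\pi/6$, one attached to $D$ and one to $D'$. Since $|D|+|D'|=2\pi/3$, we have $|D||D'|\le\pi^2/9$. Therefore
$$
\ell(\gamma)^2\ge\Big(|D|+\frac\pi6\Big)\Big(|D'|+\frac\pi6\Big)=|D||D'|+\frac{5\pi^2}{36}\ge2|D||D'| .\qquad∎
$$

The next lemma combines the argument of Lemma 1 with the threefold symmetry that Kakutani [K] used to circumscribe a cube about a convex body.

**Lemma 6.** *Let $f$ be a smooth probability density. There are $R\in SO(3)$ and $|a|<1$ such that the image of $f\sigma$ under $\tau_a\circ R$ gives mass $1/6$ to each $\pm Q_j$.*

*Proof.* Let $\omega=e^{2\pi i/3}$. Let $C$ be the rotation by $2\pi/3$ about $(1,1,1)$, so that $Ce_j=e_{j+1}$ with indices modulo 3. Let $R(e^{i\theta})$ be the rotation by $4\theta$ about the same axis. Then $R(\omega z)=CR(z)$ for $|z|=1$. Since $\pi_1(SO(3))=\mathbb Z/2$, this loop extends to a continuous map $R$ from the closed unit disc to $SO(3)$.

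Let $m_j^\pm(z,a)$ be the mass of $\pm Q_j$ for the image of $f\sigma$ under $\tau_a\circ R(z)$. Define the continuous map
$$
\Phi(z,a)=\Big(\sum_j(m_j^++m_j^-)\,\omega^j,\ \sum_j(m_j^+-m_j^-)\,e_j\Big)\in\mathbb C\times\mathbb R^3 .
$$
It vanishes exactly when the six masses are equal. It has two further properties.

1. There is $r<1$ such that the second component of $\Phi$ has positive inner product with $a$ whenever $|a|=r$. This is estimate (5), with the vectors $\pm e_j$ in place of the $n_i$.
2. If $g(z,a)=(\omega z,Ca)$, then $\Phi\circ g=g\circ\Phi$ on $\{|z|=1\}$. This follows from $\tau_{Ca}\circ C=C\circ\tau_a$.

Suppose that $\Phi$ has no zero on $X=\{|z|\le1,\ |a|\le r\}$. On the 5-sphere $\partial(X\times[0,1])$ consider
$$
\Psi(z,a,t)=(1-t)\Phi(z,a)+t\,(z,a)\in\mathbb R^5 .
$$
Like any map from a 5-sphere to $\mathbb R^5$, it has total degree zero at the origin. It has no zero where $t=0$ or $|a|=r$, and exactly one, which is nondegenerate, where $t=1$. So it has degree $\pm1$ on the remaining face
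$$
W=\{|z|=1,\ |a|\le r,\ 0\le t\le1\},
$$
and it does not vanish on $\partial W$.

On the other hand, $g$ generates a free action of $\mathbb Z/3$ on $W$, and it preserves the orientations of $W$ and $\mathbb R^5$. By property 2, $\Psi|_W$ defines a section of the vector bundle $(W\times\mathbb R^5)/\langle g\rangle\to W/\langle g\rangle$. Approximate this section uniformly by a smooth one transverse to zero, and lift it to $W$. The degree is unchanged, and the zeros now come in triples of equal sign. So the degree is divisible by 3, a contradiction. ∎

*Proof of Theorem 2.* In (a) and (b) we may assume that $f$ is smooth and positive, as in §2.1, because the heat flow preserves the condition $\int xf\,d\sigma=0$. Rotations preserve this condition, the functionals $E$ and $\operatorname{Ent}$, and the family $\{J_a\}$. So by Lemma 6 we may also assume that some $f_a$ gives equal mass to the six faces.

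Lemmas 4 and 5 now give (8) with $c=2$. Hence
$$
H(f)=H(f_a)\ge\tfrac12\operatorname{Ent}(f_a). \tag{9}
$$
Pinsker's inequality and (3) give (a).

For (b), write $a=|a|n$ with $n\in S^2$, and put $\lambda=(1+|a|)/(1-|a|)$. By concavity of the logarithm,
$$
-\tfrac12\log J_a(x)=\log\Big(\frac{1+n\cdot x}2\,\lambda+\frac{1-n\cdot x}2\,\lambda^{-1}\Big)\ge(n\cdot x)\log\lambda .
$$
If $\int xf\,d\sigma=0$, it follows that
$$
\operatorname{Ent}(f_a)=\operatorname{Ent}(f)-\int f\log J_a\,d\sigma\ge\operatorname{Ent}(f).
$$
Together with (9), this gives (b).

For (c), add a constant to $\varphi$ so that $f=e^\varphi$ has integral 1, and let $u$ be the potential of $f$. By (1) and (b),
$$
\operatorname{Ent}(f)-\int\varphi\,d\sigma=\int\nabla\varphi\cdot\nabla u\,d\sigma\le\frac18\int|\nabla\varphi|^2d\sigma+2E(f)\le\frac18\int|\nabla\varphi|^2d\sigma+\operatorname{Ent}(f).
$$
Cancelling $\operatorname{Ent}(f)$ gives (c). ∎
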